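\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of irreducible\\[3pt]
$V_L^+$-modules for a rank one lattice $L$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Dong--Nagatomo classification of irreducible
modules for the vertex operator algebra $V_L^+$, where $L$ is a positive
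definite even lattice of rank one. Zhu's algebra of $V_L^+$ is
$\Z_2$-graded, and we show that an elementary bound on the dimension of its
even part is enough.
\end{abstract}

\section{Introduction}

Let $L=\Z\alpha$ with $\la\alpha,\alpha\ra=2k$, where $k$ is a positive
integer. The isometry $-1$ lifts to an involution $\theta$ of the lattice
vertex operator algebra $V_L$, with fixed point subalgebra $V_L^+$.
Decomposing the untwisted and $\theta$-twisted $V_L$-modules gives $k+7$
irreducible $V_L^+$-modules. Dong and Nagatomo [DN2] proved that there are no
others. The purpose of this paper is to give a simpler proof of their theorem.

The proof in [DN2] determines Zhu's algebra $A(V_L^+)$. It starts from the
structure of $A(M(1)^+)$ for the Heisenberg orbifold $M(1)^+$ [DN1] and from
the Virasoro decomposition of $V_L^+$ [DG]. It then finds further relations,
one of them by an $11\times11$ determinant, and solves them in three cases
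according to the arithmetic of $k$. The extension to higher rank by Abe and
Dong [AD] uses the rank one theorem, and Tanabe's extension to weak modules [T]
also passes through the representation theory of $M(1)^+$. The theorem can now
be deduced from general orbifold theory as well: see [M], [CM], [DRX], and
Riesen [R] for arbitrary finite groups. That route depends on the theory of
tensor products and on modular invariance.

Our proof uses none of these results. It is based on the involution
$\sigma:e^\alpha\mapsto-e^\alpha$, which gives a grading
$A(V_L^+)=A^0\oplus A^1$. Suppose that $k\geq2$. A direct calculation modulo
$C_2(V_L^+)$ shows that $\dim A^0\leq k+4$, and the known modules already give
$k+4$ characters of $A^0$. Hence the ideal annihilating their top levels lies
in $A^1$. Such an ideal has square zero and so annihilates every simple
module, which proves the theorem. No relation in $A^1$ is needed. For $k=1$
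the same argument works with $6$ in place of $k+4$.

Several ingredients come from earlier work. Comparing a dimension bound with
the known modules is the strategy of [DN2]. The reduction in Lemma
\ref{lattice} follows [DN2, Section 3] and its $C_2$ version due to Yamskulna
[Y], who proved that $V_L^+$ is $C_2$-cofinite. Bounding Zhu's algebra by the
$C_2$-algebra goes back to Zhu [Z]; see also [GG]. Pairing free fields in two
ways to obtain a relation is familiar from the invariant theory of vertex
algebras [L]. The operator $\sum j^2\beta(-j)\beta(j)$ of Section 4 was used by
Abe [A], and the square-zero argument is a standard fact about graded rings.
What we add is the passage to $A^0$ and the sharp bound of Section 3. Apart
from the construction of $V_L$ and its modules, we quote only Zhu's theory and
the irreducibility of the $k+7$ modules.

Section 2 fixes notation and states the quoted results. Section 3 gives a
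spanning set for the even part of the $C_2$-algebra. In Section 4 we evaluate
two elements on the known top levels and prove the classification.

\section{Preliminaries}

In this section we recall the two algebras that Zhu attached to a vertex
operator algebra, and then the formulas for $V_L$ and its modules that we need.

\subsection{Modules and Zhu's algebras}

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra, with
$Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. An admissible module is a weak module
$M=\bigoplus_{n\geq0}M(n)$ such that $a_{(m)}M(n)\subset M(n+\wt a-m-1)$. If
$M\neq0$ we arrange that the top level $M(0)$ is nonzero. Set
$o(a)=a_{(\wt a-1)}$ for homogeneous $a$ and extend linearly. Let $C_2(V)$ be
the span of all $a_{(-2)}b$, and let $O(V)$ be the span of all
\begin{equation}\label{circ}
a_{(-2)}b+\sum_{i\geq1}\binom{\wt a}{i}a_{(i-2)}b
\qquad(a\text{ homogeneous}).
\end{equation}

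\begin{theorem}[{[Z], [DLM]}]\label{zhu}
{\rm(1)} The space $A(V)=V/O(V)$ is a unital associative algebra. It acts
through $a\mapsto o(a)$ on the top level of every admissible module. The map
$M\mapsto M(0)$ is a bijection from isomorphism classes of irreducible
admissible $V$-modules to isomorphism classes of simple $A(V)$-modules.

\noindent{\rm(2)} The space $R(V)=V/C_2(V)$ is a commutative associative
algebra with product induced by $a_{(-1)}b$. The subspace $C_2(V)$ contains
$L(-1)V$ and all $a_{(-n)}b$ with $n\geq2$.
\end{theorem}

An involution $\sigma$ of $V$ induces an algebra automorphism of $A(V)$.
Denote its eigenspaces for $1$ and $-1$ by $A^0$ and $A^1$. Let $V^0$ be the
subspace of $V$ fixed by $\sigma$, so that $A^0$ is the image of $V^0$. Let
$R^0$ be the image of $V^0$ in $R(V)$.

\begin{lemma}\label{compare}
We have $\dim A^0\leq\dim R^0$.
\end{lemma}

\begin{proof}
Choose a graded subspace $X\subset V^0$ that maps isomorphically onto $R^0$. A
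homogeneous $v\in V^0$ differs from an element of $X$ by a sum of vectors
$a_{(-2)}b$ of the same weight as $v$. After projecting onto $V^0$, we may take
$a$ and $b$ to be homogeneous eigenvectors of $\sigma$ with equal eigenvalues.
By \eqref{circ}, each $a_{(-2)}b$ is then congruent modulo $O(V)$ to a sum of
vectors in $V^0$ of smaller weight. Induction on the weight gives
$V^0\subset X+O(V)$.
\end{proof}

\subsection{Vertex operator algebras $V_L$ and $V_L^+$}

Our reference for the constructions is [FLM, Chapters 8 and 9]. Put
$\beta=\alpha/\sqrt{2k}$ and $x_n=\beta(-n)$ for $n\geq1$. Then
\[
M(1)=\C[x_1,x_2,\dots],\qquad
V_{L+\lambda}=\bigoplus_{m\in\Z}M(1)e^{\lambda+m\alpha}
\quad(\lambda\in\tfrac1{2k}L).
\]
Here $\beta(j)=j\,\partial/\partial x_j$ for $j>0$, and $\beta(0)$ acts on
$M(1)e^\lambda$ as $\la\beta,\lambda\ra$. The Virasoro element is
$\omega=\frac12x_1^2$, and
\begin{equation}\label{trans}
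L(-1)=x_1\beta(0)+\sum_{j\geq1}x_{j+1}\beta(j).
\end{equation}
The \emph{length} of a monomial in the $x_n$ is its number of factors. For
$\gamma\in L$ define $p_j(\gamma)\in M(1)$ by
$\sum_{j\geq0}p_j(\gamma)z^j=\exp\bigl(\sum_{n\geq1}\gamma(-n)z^n/n\bigr)$.
It has weight $j$, and its coefficient of $x_1^j$ is
$\la\gamma,\beta\ra^j/j!$. For $u\in M(1)$ we have
\begin{equation}\label{vertex}
Y(e^\gamma,z)\,ue^\lambda
=\sum_{j\geq0}z^{\la\gamma,\lambda\ra+j}\,p_j(\gamma)\,
u\big|_{x_n\mapsto x_n-\la\gamma,\beta\ra z^{-n}}\;e^{\gamma+\lambda}.
\end{equation}

The $\theta$-twisted modules are
$V_L^{T_i}=\C[\beta(-\frac12),\beta(-\frac32),\dots]\otimes T_i$ for $i=1,2$,
where $e^\alpha$ acts on $T_i=\C t_i$ as $(-1)^{i-1}$. The map $\theta$ changes
the sign of every $\beta(-n)$, sends $e^\lambda$ to $e^{-\lambda}$, and fixes
$t_i$. A superscript $\pm$ denotes an eigenspace of $\theta$.

\begin{proposition}[{[DM, Theorems 4.4 and 6.1], [DLi, Theorem 5.5]}]
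\label{known}
The following are irreducible ordinary $V_L^+$-modules:
\begin{equation}\label{list}
V_L^\pm,\qquad V_{L+\frac r{2k}\alpha}\ \ (1\leq r\leq k-1),\qquad
V_{L+\frac\alpha2}^\pm,\qquad V_L^{T_1,\pm},\qquad V_L^{T_2,\pm}.
\end{equation}
\end{proposition}

From now on $V=V_L^+$ and $E=e^\alpha+e^{-\alpha}$. Let $\sigma$ be the
automorphism of $V_L$ that acts on $M(1)e^{m\alpha}$ as $(-1)^m$. It commutes
with $\theta$, so it restricts to an involution of $V$. The symbols $V^0$,
$A^0$, $A^1$ and $R^0$ will refer to this involution. Finally, put
\[
\ell=\max(k,2).
\]

\section{A spanning set of $R^0$}\label{spanning}

In this section we prove that $\dim R^0\leq\ell+4$. It is convenient to
compute in $V_L$, using the map
\[
\pi:V_L\longrightarrow R(V),\qquad \pi(v)=\tfrac12(v+\theta v)+C_2(V).
\]
Since $\theta$ commutes with the modes of $V$, Theorem \ref{zhu}\,(2) gives
\begin{equation}\label{rules}
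\pi(a_{(-1)}v)=\pi(a)\pi(v),\qquad \pi(a_{(-n)}v)=0,\qquad \pi(L(-1)v)=0
\end{equation}
for $a\in V$, $v\in V_L$ and $n\geq2$. Let $S=\pi(M(1))=\pi(M(1)^+)$, a
subalgebra of $R(V)$. We first describe $S$, then show that $R^0\subset S$,
and finally obtain one more relation from $E$.

\subsection{Quadratic elements}

Set $g_n=\pi(x_1x_{n-1})$ for $n\geq2$.

\begin{lemma}\label{basic}
Let $a,b\geq1$ and $v\in V_L$. Then
\begin{align}
\pi(x_ax_b)&=(-1)^{a-1}\binom{a+b-2}{a-1}g_{a+b},\label{quad}\\
\pi(x_ax_b)\,\pi(v)&=\pi(x_ax_bv)
 +\sum_{j\geq0}c_{a,b}(j)\,\pi\bigl(x_{a+b+j}\beta(j)v\bigr),\label{product}
\end{align}
where
\[
c_{a,b}(j)=\binom{-j-1}{a-1}\binom{a+b+j-1}{b-1}
+\binom{-j-1}{b-1}\binom{a+b+j-1}{a-1}.
\]
Moreover, $g_n=0$ for odd $n$.
\end{lemma}

\begin{proof}
Applying $\pi$ to $L(-1)x_ax_b$ gives
$a\,\pi(x_{a+1}x_b)=-b\,\pi(x_ax_{b+1})$, and \eqref{quad} follows by
induction on $a$. Its case $(a,b)=(n-1,1)$ reads $g_n=(-1)^ng_n$. Next,
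\[
(x_ax_b)_{(-1)}=\sum_{i+j=-a-b}\binom{-i-1}{a-1}\binom{-j-1}{b-1}
\,{:}\beta(i)\beta(j){:}\,.
\]
The only nonzero term with $i,j<0$ is $x_ax_b$. In every other term exactly
one index is nonnegative, and these terms add up to the sum in
\eqref{product}.
\end{proof}

\subsection{Reduction I: the Heisenberg part}

Let $I$ be the span of the $g_n$ with $n\geq3$.

\begin{lemma}\label{ideal}
The space $I$ is spanned by $g_4,g_6,g_8$, and $g_pI\subset I$ for all
$p\geq2$.
\end{lemma}

\begin{proof}
For each assertion we apply \eqref{product} to one monomial of length four in
two ways. Note that $\beta(0)=0$ on $M(1)$ and that
$\pi(x_1x_2)=\pi(x_2x_3)=0$.

Let $w=x_1x_2x_3x_n$ with $n\geq3$. We have $c_{1,2}(j)=1$ and
$c_{2,3}(j)=-\frac12(j+1)(j+4)$. Hence the choices $(a,b)=(1,2)$ and $(2,3)$
give
\begin{align*}
0&=\pi(w)+3\pi(x_6x_n)+n\,\pi(x_3x_{n+3}),\\
0&=\pi(w)-5\pi(x_6x_n)-\tfrac12n(n+1)(n+4)\,\pi(x_1x_{n+5}).
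\end{align*}
Subtracting and using \eqref{quad}, we see that $g_{n+6}$ is annihilated by
\[
-8\binom{n+4}5+n\binom{n+4}2+\frac{n(n+1)(n+4)}2
=-\frac{(n-2)n(n+2)(n+4)(n+6)}{15}\neq0.
\]
Thus $g_n=0$ for $n\geq9$, which proves the first assertion.

Now let $w=x_1x_2x_{p-1}x_{q-2}$ with $p\geq2$ and $q\geq3$. For any choice of
$(a,b)$, the sum over $j$ in \eqref{product} lies in $\C g_{p+q}$ by
\eqref{quad}. The choice $(1,2)$ gives $\pi(w)\in\C g_{p+q}$. The choice
$(1,p-1)$ then gives
$-(q-2)g_pg_q=\pi(x_1x_{p-1})\pi(x_2x_{q-2})\in\C g_{p+q}$.
\end{proof}

\begin{lemma}\label{monomial}
Let $u$ be a monomial of length $2d$. Then $\pi(u)\in g_2^d+I$ if
$u=x_1^{2d}$, and $\pi(u)\in I$ otherwise. In particular, $S=\C[g_2]+I$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Write $u=x_ax_bv$, where
$a$ is the largest index in $u$. The sum over $j$ in \eqref{product} involves
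only monomials of length $2d-2$ that are not powers of $x_1$, so it lies in
$I$. Hence $\pi(u)\in\pi(x_ax_b)\pi(v)+I$. If $a=1$, then $\pi(x_ax_b)=g_2$ and
$\pi(v)\in g_2^{d-1}+I$. If $a>1$, then $\pi(x_ax_b)\in I$ and
$\pi(v)\in\C[g_2]+I$. In both cases Lemma \ref{ideal} completes the induction.
\end{proof}

\subsection{Reduction II: the lattice part}

\begin{lemma}\label{lattice}
We have $\pi(M(1)e^{m\alpha})\subset S$ for every even $m$. Consequently
$R^0\subset S$.
\end{lemma}

\begin{proof}
Since $\pi\theta=\pi$, we may assume that $m=2s>0$. Put $e=e^{m\alpha}$ and
$\mu=m\sqrt{2k}$, so that $\beta(0)e=\mu e$ and $\mu^2\geq8$. By
\eqref{vertex},
\[
(e^{s\alpha}+e^{-s\alpha})_{(-2ks^2-1)}\,e^{s\alpha}=e+p_{4ks^2}(-s\alpha).
\]
The left side is killed by $\pi$, so $\pi(e)\in S$.

Next, $L(-1)e=\mu x_1e$ gives $\pi(x_1e)=0$. For $n\geq1$, we apply $\pi$ to
$L(-1)x_ne$ and use \eqref{product} with $(a,b,v)=(1,n,e)$ to obtain
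\begin{align*}
0&=\mu\,\pi(x_1x_ne)+n\,\pi(x_{n+1}e),\\
g_{n+1}\pi(e)&=\pi(x_1x_ne)+\mu\bigl(n-(-1)^n\bigr)\pi(x_{n+1}e).
\end{align*}
Therefore
\[
\mu\,g_{n+1}\pi(e)=\bigl(\mu^2(n-(-1)^n)-n\bigr)\,\pi(x_{n+1}e).
\]
The coefficient on the right is positive because $n-(-1)^n\geq n/2$. Hence
$\pi(x_{n+1}e)\in S$.

Finally, if $u$ is a monomial, \eqref{product} expresses $\pi(x_ax_bue)$ in
terms of $\pi(x_ax_b)\pi(ue)$ and elements $\pi(u'e)$ with $u'$ shorter than
$x_ax_bu$. The lemma follows by induction on the length.
\end{proof}

\begin{lemma}\label{power}
We have $g_2^{\ell+1}\in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{monomial}, it suffices to find an element of
$M(1)\cap\ker\pi$ of weight $2\ell+2$ in which $x_1^{2\ell+2}$ has nonzero
coefficient. If $k\geq2$, then \eqref{vertex} shows that
\[
E_{(-3)}e^\alpha=p_{2k+2}(-\alpha)
\]
is such an element. If $k=1$, then \eqref{vertex} gives
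\begin{align*}
E_{(-5)}e^\alpha&=p_2(\alpha)e^{2\alpha}+p_6(-\alpha),\\
E_{(-2)}(x_3e^\alpha)
&=-\sqrt2\,p_2(\alpha)e^{2\alpha}+x_3p_3(-\alpha)+\sqrt2\,p_6(-\alpha).
\end{align*}
Both vectors are killed by $\pi$, so we may take
$x_3p_3(-\alpha)+2\sqrt2\,p_6(-\alpha)$.
\end{proof}

Lemmas \ref{ideal}--\ref{power} and Lemma \ref{compare} now give the result of
this section.

\begin{proposition}\label{bound}
The space $R^0$ is spanned by $1,g_2,\dots,g_2^\ell,g_4,g_6,g_8$. In
particular, $\dim A^0\leq\ell+4$.\qed
\end{proposition}

\section{The simple modules for $A(V_L^+)$}

In this section we show that the known modules account for all of $A^0$, and
we deduce the classification.

\subsection{Top levels of the known modules}

Set $\eta=x_1^2-x_2^2\in V^0$. On an untwisted module, the zero modes of
$x_1^2$ and $x_2^2$ are $\sum_j{:}\beta(-j)\beta(j){:}$ and
$\sum_j(1-j^2)\,{:}\beta(-j)\beta(j){:}$, so
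\[
o(\eta)=2\sum_{j>0}j^2\beta(-j)\beta(j).
\]
On a twisted module $j$ runs over $\frac12+\Z$, and the correction
$e^{\Delta_z}$ of [FLM, Section 9.2] adds the constant $2n^2d_{nn}$ to
$o(x_n^2)$, where
\[
\sum_{m,n\geq0}d_{mn}y^mz^n=-\log\frac{\sqrt{1+y}+\sqrt{1+z}}2,
\qquad d_{11}=\frac1{16},\quad d_{22}=\frac9{512}.
\]
Thus $\frac18-\frac9{64}=-\frac1{64}$ is added to $o(\eta)$. This gives the
following bases of the top levels and the eigenvalues on them.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
module & basis of the top level & $o(\omega)$ & $o(\eta)$\\ \hline
$V_L^+$ & $\vac$ & $0$ & $0$\\ \hline
$V_{L+\frac r{2k}\alpha}$ $(1\leq r\leq k-1)$ & $e^{r\alpha/2k}$
 & $r^2/4k$ & $0$\\ \hline
$V_{L+\frac\alpha2}^\pm$ & $e^{\alpha/2}\pm e^{-\alpha/2}$ & $k/4$ & $0$\\
\hline
$V_L^-$ & $x_1$ & $1$ & $2$\\
 & and, if $k=1$, also $e^\alpha-e^{-\alpha}$ & $1$ & $0$\\ \hline
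$V_L^{T_i,+}$ & $t_i$ & $1/16$ & $-1/64$\\ \hline
$V_L^{T_i,-}$ & $\beta(-\frac12)t_i$ & $9/16$ & $15/64$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{tops}
{\rm(1)} The $k+7$ modules \eqref{list} are pairwise inequivalent.

\noindent{\rm(2)} Twisting the action by $\sigma$ permutes their isomorphism
classes.

\noindent{\rm(3)} Their top levels contain one-dimensional $A^0$-submodules
affording $\ell+4$ distinct characters of $A^0$.
\end{lemma}

\begin{proof}
(1) The table separates the modules, except for the three pairs
$V_{L+\alpha/2}^\pm$, $V_L^{T_i,+}$ and $V_L^{T_i,-}$. On their top levels
$o(E)$ takes the values $\pm1$, $\pm2^{1-2k}$ and $\pm2^{1-2k}(1-4k)$,
respectively (see also [DN2, Section 5.1]). These values separate each pair.

(2) On $V_{L+\lambda}$, let $\tau$ act on $M(1)e^{\lambda+m\alpha}$ as
$(-1)^m$. Then $\tau Y(v,z)\tau^{-1}=Y(\sigma v,z)$. The map $\tau$ commutes
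with $\theta$ when $\lambda=0$ and anticommutes with it when
$\lambda=\alpha/2$. So twisting exchanges the two modules
$V_{L+\alpha/2}^\pm$ and fixes the other untwisted ones. On the twisted modules
it changes the sign with which $e^\alpha$ acts on $T_i$, so it exchanges
$V_L^{T_1,\pm}$ and $V_L^{T_2,\pm}$.

(3) Every vector in the table spans an $A^0$-submodule. This is clear when the
top level is one-dimensional. In the remaining case, $x_1$ and
$e^\alpha-e^{-\alpha}$ have opposite eigenvalues for $\sigma$, which commutes
with the action of $A^0$. On these submodules $(\omega,\eta)$ takes the values
$(r^2/4k,0)$ for $0\leq r\leq\ell$, together with three distinct values whose
second entry is nonzero.
\end{proof}

\subsection{Classification of irreducible modules}

\begin{theorem}[Dong--Nagatomo]\label{main}
Let $L=\Z\alpha$ with $\la\alpha,\alpha\ra=2k$, where $k$ is any positive
integer. Every irreducible admissible $V_L^+$-module is isomorphic to exactly
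one of
\[
V_L^\pm,\qquad V_{L+\frac r{2k}\alpha}\ \ (1\leq r\leq k-1),\qquad
V_{L+\frac\alpha2}^\pm,\qquad V_L^{T_1,\pm},\qquad V_L^{T_2,\pm}.
\]
In particular, every irreducible admissible $V_L^+$-module is ordinary.
\end{theorem}

\begin{proof}
Write $A=A(V_L^+)$. Let $U$ be the direct sum of the top levels of the listed
modules, and let $K\subset A$ be the annihilator of $U$. By Lemma
\ref{tops}\,(2), the ideal $K$ is stable under $\sigma$, so
\[
K=(K\cap A^0)\oplus(K\cap A^1).
\]
The $\ell+4$ characters of Lemma \ref{tops}\,(3) are linearly independent,
being distinct, and they vanish on $K\cap A^0$. Since $\dim A^0\leq\ell+4$ by
Proposition \ref{bound}, it follows that $K\cap A^0=0$. Hence $K\subset A^1$,
and
\[
K^2\subset K\cap A^0=0.
\]

Let $W$ be a simple $A$-module. The submodule $KW$ cannot equal $W$, because
$K^2=0$. Thus $KW=0$, and $W$ is a quotient of $A/K$. As $U$ is finite
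dimensional, $A/K$ embeds as a left module in a finite direct sum of copies of
$U$. Moreover, $U$ is a direct sum of simple modules, namely the listed top
levels. So $W$ is isomorphic to one of them. Theorem \ref{zhu}\,(1) and Lemma
\ref{tops}\,(1) complete the proof.
\end{proof}

\begin{remark}
Dong and Nagatomo also prove that $A(V_L^+)$ is semisimple, which amounts to
$K=0$. We do not reprove this. The classification needs only $K^2=0$, and this
is why their relations $(L_1)$ and $(L_2)$ involving $E$, together with the
determinant behind $(L_2)$, can be dispensed with.
\end{remark}

\end{document}
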